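\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\e{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Modica estimate for overdetermined problems]{A short proof of the Modica type estimate for overdetermined elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We give an elementary proof of the Modica type estimate of Ruiz, Sicbaldi and Wu, including its equality case, for bounded solutions of
\[
\begin{cases}
\Delta u+f(u)=0,\quad u>0 &\mbox{in $\Omega$,}\\
u=0,\quad \partial_\nu u=-\kappa &\mbox{on $\partial\Omega$,}
\end{cases}
\]
in a possibly unbounded domain $\Omega\subset\R^n$. A change of unknown turns the estimate into a Lipschitz bound, which follows from the first and second derivative tests for an explicit function of two points. No preliminary gradient bound, elliptic estimate or blow-up is needed, and the inequality holds for every continuous $f$. The known consequence for the mean curvature of $\partial\Omega$ is also recovered.

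\medskip

\noindent\textbf{Keywords:} Overdetermined problems; Modica estimate; two-point maximum principle.

\section{Introduction and statement of the results}

This note concerns bounded solutions of the overdetermined problem
\begin{equation}\label{prob}
\begin{cases}
\Delta u+f(u)=0 &\mbox{in $\Omega$,}\\
u>0 &\mbox{in $\Omega$,}\\
u=0 &\mbox{on $\partial\Omega$,}\\
\partial_\nu u=-\kappa &\mbox{on $\partial\Omega$.}
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^n$, $n\geq2$, is a connected open set with nonempty boundary of class $C^1$, $\nu$ is its exterior unit normal, and $\kappa\geq0$ is a constant. Solutions belong to $C^2(\Omega)\cap C(\overline\Omega)$, and $\partial_\nu u$ need only exist as a one-sided derivative along the normal. Nothing is assumed about $\partial\Omega$ at infinity.

\medskip

In 1971 J. Serrin \cite{S71} showed that, for $f\in C^1$, balls are the only smooth bounded domains in which \eqref{prob} can be solved. In 1997 H. Berestycki, L. Caffarelli and L. Nirenberg \cite{BCN97} conjectured a similar classification of unbounded domains. Their conjecture fails in general \cite{S10}, although it is true under further hypotheses, see for instance \cite{RRS17,WW19}. In 2023 D. Ruiz, P. Sicbaldi and J. Wu found the following restriction on $\Omega$. Here $H$ is the mean curvature of $\partial\Omega$, normalized to be $1$ when $\Omega$ is the unit ball, and $u$ is called $1$-dimensional if it is a function of $a\cdot x$ for some unit vector $a$.

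\begin{theorem}[{\cite[Theorem 1.1]{RSW}}]\label{curv}
Let $\Omega$ be of class $C^2$, $f\in C^1(\R)$, and let $u\in C^3(\Omega)\cap C^2(\overline\Omega)$ be a bounded solution of \eqref{prob}. Suppose that $f$ has a primitive $F\leq0$ with $\kappa^2+2F(0)\geq0$. Then $H<0$ everywhere on $\partial\Omega$, unless $\Omega$ is a half-space and $u$ is $1$-dimensional.
\end{theorem}

Behind this result is a sharp bound for the function
\begin{equation}\label{defP}
P=|\nabla u|^2+2F(u),\qquad F'=f.
\end{equation}
For bounded solutions of the equation in all of $\R^n$ and $F\leq0$, L. Modica \cite{M85} proved that $P\leq0$, and the case of equality was settled in \cite{CGS94}. Domains with mean convex boundary were treated in \cite{FV10}, and particular overdetermined problems in \cite{W15,WW19}. The general statement for \eqref{prob} is the main theorem of \cite{RSW}, and our purpose is to give a short proof of it.

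\begin{theorem}[{\cite[Theorem 1.2]{RSW}}]\label{main}
Let $F\in C^2(\R)$ be nonpositive, $f=F'$, and let $u\in C^3(\Omega)$ be a bounded solution of \eqref{prob}. Then
\[
P\leq\max\{0,\kappa^2+2F(0)\}\quad\mbox{in }\Omega.
\]
If equality holds at some point of $\Omega$, then $P$ is constant, $\Omega$ is a half-space and $u$ is $1$-dimensional.
\end{theorem}

Our proof of the inequality uses only $F\in C^1(\R)$ and $u\in C^2(\Omega)$.

\medskip

The argument in \cite{RSW} first bounds $\nabla u$ by means of the Harnack inequality and regularity theory. It then follows a maximizing sequence for $P$, which may converge, escape to infinity away from $\partial\Omega$, or escape to infinity while approaching $\partial\Omega$. The last two cases require limit solutions, and the last one also a blow-up and a sliding family of domains. In their extension to the $p$-Laplacian, Y. Lian and J. Wu \cite{LW25} simplified two of these steps with explicit barriers, but kept the same scheme; see also \cite{LS25} for the capillary equation. None of these steps appears below.

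\medskip

The closest antecedent of our method is the work of B. Andrews and C. Xiong \cite{AX19}. They obtain Modica type estimates, on manifolds and in certain Dirichlet problems, by composing $u$ with the inverse of a one-dimensional solution and comparing the values of the composition at two points. We take this idea from them. To make the comparison strict they perturb the differential equation of the one-dimensional solution. We instead replace the distance by an explicit concave function of it, as in the method of H. Ishii and P.-L. Lions \cite{IL90}, and move the two points as mirror images, as in the coupling of \cite{LR86}. The same change of unknown is used for the equality case in \cite{CGS94,RSW}. What makes these tools effective for \eqref{prob} is that the Neumann condition, by itself, keeps the extremal pair of points off the boundary. The geometry of $\partial\Omega$ therefore never has to be controlled.

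\medskip

The paper is organized as follows. Section \ref{prel} contains the change of unknown and the Lipschitz bound. In Section \ref{proofs} we deduce the inequality, and then obtain the equality case and Theorem \ref{curv} by applying the strong maximum principle and Hopf's lemma to a directional derivative of the new unknown.

\section{Preliminaries}\label{prel}

Let $F\in C^1(\R)$, $f=F'$, and let $u$ solve \eqref{prob}. The first lemma rewrites the inequality $P\leq\beta$ as a gradient bound.

\begin{lemma}\label{change}
Let $\beta\in\R$ be such that $\beta-2F>0$ on $[0,u(x)]$ for every $x\in\Omega$. Set
\[
\phi_\beta=\sqrt{\beta-2F},\qquad
v_\beta(x)=\int_0^{u(x)}\frac{ds}{\phi_\beta(s)},\qquad
c_\beta=\frac{f(u)}{\phi_\beta(u)}.
\]
Then $v_\beta=0$ and $\partial_\nu v_\beta=-\kappa/\phi_\beta(0)$ on $\partial\Omega$, while in $\Omega$ we have $v_\beta>0$ and
\begin{equation}\label{eqv}
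|\nabla v_\beta|^2-1=\frac{P-\beta}{\phi_\beta(u)^2},\qquad
\Delta v_\beta=c_\beta\big(|\nabla v_\beta|^2-1\big).
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives the normal derivative and $\nabla v_\beta=\nabla u/\phi_\beta(u)$, whence the first identity. Since $\phi_\beta'=-f/\phi_\beta$,
\[
\Delta v_\beta=\frac{\Delta u}{\phi_\beta(u)}-\phi_\beta'(u)\,|\nabla v_\beta|^2=-c_\beta+c_\beta|\nabla v_\beta|^2.\qedhere
\]
\end{proof}

The second lemma is the heart of the proof.

\begin{lemma}\label{lip}
Let $v\in C^2(\Omega)\cap C(\overline\Omega)$ be bounded and nonnegative, with $v=0$ and $|\partial_\nu v|\leq1$ on $\partial\Omega$. Suppose that, for some constant $K\geq0$,
\begin{equation}\label{hyp}
|\Delta v|\leq K\,\big||\nabla v|^2-1\big|\quad\mbox{in }\Omega.
\end{equation}
Then $v$, extended by zero, is $1$-Lipschitz in $\R^n$.
\end{lemma}

\begin{proof}
Let $T=\sup v$ and $\lambda=4K+n$. For $\e\in(0,1)$ define
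\[
\omega(r)=r+\frac{\e}{\lambda}\big(1-e^{-\lambda r}\big),\qquad
\eta=\e e^{-\lambda T},\qquad
\rho(x)=\sqrt{1+|x|^2},
\]
and note that $|\nabla\rho|\leq1$ and $\Delta\rho\leq n$. It suffices to show that
\[
Z(x,y):=v(x)-v(y)-\omega(|x-y|)-\eta\rho(x)\leq0\quad\mbox{for all }x,y\in\R^n,
\]
since the lemma then follows by letting $\e\to0$.

Suppose this is false. As $Z$ is continuous and $Z(x,y)\leq T-|x-y|-\eta|x|$, it attains a positive maximum at some pair $(x,y)$. Let $r=|x-y|$. From $v(x)>v(y)+r$ we get $x\in\Omega$ and $0<r<T$. Put $a=(x-y)/r$ and $\delta=\e e^{-\lambda r}$, so that
\[
\omega'(r)=1+\delta,\qquad \omega''(r)=-\lambda\delta,\qquad 0<\eta\leq\delta<1.
\]

We claim that $y\in\Omega$. For $z\in B_r(x)$, the inequality $Z(x,z)\leq Z(x,y)$ and the concavity of $\omega$ give
\[
v(z)\geq v(y)+\omega(r)-\omega(|x-z|)\geq(1+\delta)\big(r-|x-z|\big)>0.
\]
Thus $B_r(x)\subset\Omega$. If $y\notin\Omega$, this ball touches $\partial\Omega$ at $y$, so $a=-\nu(y)$. Taking $z=y+ta$ with $0<t<r$ we find $v(y+ta)\geq(1+\delta)t$, which is incompatible with $|\partial_\nu v(y)|\leq1$. The claim is proved.

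Hence $Z$ is $C^2$ near $(x,y)$, and the vanishing of its gradient reads
\[
\nabla v(y)=(1+\delta)a,\qquad \nabla v(x)=(1+\delta)a+\eta\nabla\rho(x).
\]
Both vectors have length in $[1,1+2\delta]$, so by \eqref{hyp}
\begin{equation}\label{small}
|\Delta v(x)|,\ |\Delta v(y)|\leq K(4\delta+4\delta^2)\leq8K\delta.
\end{equation}

Finally, consider the reflection $Rh=h-2(a\cdot h)a$. We have $(x+h)-(y+Rh)=(r+2a\cdot h)a$, so for small $h\in\R^n$
\[
Z(x+h,y+Rh)=v(x+h)-v(y+Rh)-\omega(r+2a\cdot h)-\eta\rho(x+h).
\]
This function of $h$ has a maximum at $h=0$, where its Laplacian must be nonpositive. Since $R$ is orthogonal, \eqref{small} yields
\[
0\geq\Delta v(x)-\Delta v(y)-4\omega''(r)-\eta\Delta\rho(x)\geq(-16K+4\lambda-n)\,\delta=3n\delta>0,
\]
a contradiction.
\end{proof}

The only results on elliptic equations that we quote are the strong maximum principle and Hopf's lemma \cite[Theorem 3.5 and Lemma 3.4]{GT}, in the following form. Let $w\in C^2(\Omega)$ satisfy
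\[
w\geq0,\qquad \Delta w+B\cdot\nabla w-qw\leq0\quad\mbox{in }\Omega,
\]
where $B$ and $q\geq0$ are locally bounded. Then either $w\equiv0$ or $w>0$ in $\Omega$. In the second case, suppose that a ball contained in $\Omega$ touches $\partial\Omega$ at $p$, that $B$ and $q$ are bounded in this ball, and that $w$ is $C^1$ in its closure with $w(p)=0$. Then $\partial_\nu w(p)<0$.

\section{Proof of the theorems}\label{proofs}

From now on $F\leq0$, $u$ is a bounded solution of \eqref{prob}, and
\[
\alpha:=\max\{0,\kappa^2+2F(0)\}.
\]
Theorem \ref{main} is the union of the next two propositions.

\begin{proposition}\label{ineq}
If $F\in C^1(\R)$, then for every $x\in\Omega$ we have $P(x)\leq\alpha$ and
\begin{equation}\label{int}
\int_0^{u(x)}\frac{ds}{\sqrt{\alpha-2F(s)}}\leq\dist(x,\partial\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Let $\beta>\alpha$. Then $\phi_\beta\geq\sqrt\beta>0$, so Lemma \ref{change} applies, and $v_\beta$ and $c_\beta$ are bounded because $u$ is. Moreover $\kappa<\phi_\beta(0)$, that is, $|\partial_\nu v_\beta|<1$ on $\partial\Omega$. By Lemma \ref{lip}, $v_\beta$ is $1$-Lipschitz. Therefore $v_\beta(x)\leq\dist(x,\partial\Omega)$ and, by \eqref{eqv}, $P(x)\leq\beta$. Now let $\beta\downarrow\alpha$, using monotone convergence for \eqref{int}.
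\end{proof}

\begin{proposition}\label{equal}
In the setting of Theorem \ref{main}, suppose that $P(x_0)=\alpha$ for some $x_0\in\Omega$. Then $P\equiv\alpha$, $\Omega$ is a half-space and $u$ is $1$-dimensional.
\end{proposition}

\begin{proof}
There are three steps, and the point $x_0$ is used only in the last one.

\medskip

\textbf{Step 1:} $\alpha-2F>0$ on $[0,u(x)]$ for every $x\in\Omega$.

The function $\alpha-2F$ is nonnegative and $C^2$ on $\R$. If it vanished at some $s_0\in[0,u(x)]$, it would be $O((s-s_0)^2)$ near $s_0$, and the integral in \eqref{int} would diverge. (This is an integrated form of an argument of \cite{CGS94}.)

We may thus take $\beta=\alpha$ in Lemma \ref{change}. Write $v=v_\alpha\in C^3(\Omega)$ and $c=c_\alpha\in C^1(\Omega)$. By Proposition \ref{ineq} and \eqref{eqv}, $|\nabla v|\leq1$.

\medskip

\textbf{Step 2:} For each unit vector $a$, the function $w=1-\partial_av$ is either positive in $\Omega$ or identically zero.

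Indeed, $w\geq0$ and $0\leq1-|\nabla v|^2\leq1-(\partial_av)^2\leq2w$. Differentiating the equation for $v$ in \eqref{eqv} in the direction $a$, we obtain
\begin{equation}\label{eqw}
\Delta w-2c\,\nabla v\cdot\nabla w=(\partial_ac)\big(1-|\nabla v|^2\big)\leq2|\nabla c|\,w,
\end{equation}
and the strong maximum principle applies.

\medskip

\textbf{Step 3:} Conclusion.

By \eqref{eqv}, $a=\nabla v(x_0)$ is a unit vector. For this choice $w(x_0)=0$, so $\partial_av\equiv1$ by Step 2. Since $|\nabla v|\leq1$, it follows that $\nabla v\equiv a$. Hence $P\equiv\alpha$ and $v(x)=a\cdot x+b$ in $\overline\Omega$ for some $b\in\R$. As $v>0$ in $\Omega$ and $v=0$ on $\partial\Omega$, the set $\Omega$ is open and relatively closed in the half-space $\{a\cdot x+b>0\}$, and so coincides with it. Finally, $v$ is a strictly increasing function of $u$, so $u$ is a function of $a\cdot x$.
\end{proof}

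The function $w$ also gives the sign of the mean curvature.

\begin{proof}[Proof of Theorem \ref{curv}]
Here $\alpha=\kappa^2+2F(0)$, so $\phi_\alpha(0)=\kappa$, which is positive by Step 1 above. Thus $v\in C^2(\overline\Omega)$, $c\in C^1(\overline\Omega)$, and $\nabla v=-\nu$ on $\partial\Omega$. Fix $p\in\partial\Omega$, and let $a=-\nu(p)$ and $w=1-\partial_av$. Then $w(p)=0$, and $\Delta v(p)=0$ by \eqref{eqv}. Since $v$ vanishes on $\partial\Omega$, we have $\Delta v=D^2v(\nu,\nu)+(n-1)H\,\partial_\nu v$ there. Consequently
\[
\partial_\nu w(p)=D^2v(p)(\nu,\nu)=(n-1)H(p).
\]
If $w\equiv0$, then $P\equiv\alpha$, and by Proposition \ref{equal} $\Omega$ is a half-space and $u$ is $1$-dimensional. Otherwise $w>0$ in $\Omega$ by Step 2, and Hopf's lemma applied to \eqref{eqw} gives $H(p)<0$.
\end{proof}

\end{document}
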